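\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\neck}{\mathfrak{N}_Q}
\newcommand{\Oscr}{\mathcal{O}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\iss}{iss}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Free actions and coadjoint orbits of necklace Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Bocklandt and L. Le Bruyn deduced from theorems of V. Ginzburg and
W. Crawley-Boevey that the quotient varieties of a deformed preprojective
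algebra, taken at minimal dimension vectors, are coadjoint orbits of the necklace
Lie algebra. This note contains a short, self-contained proof. The main step
derives irreducibility of the representation variety from freeness of the group
action, by an induction and one sum of squares. We do not use Kac's theorem,
the classification of the dimension vectors of simple representations, or
noncommutative differential forms.
\end{abstract}

\maketitle

\section{Introduction.}

The Calogero space $Calo_n$ consists of the conjugacy classes of pairs $(X,Y)$ of
$n\times n$ matrices for which $[X,Y]-1$ has rank one. G. Wilson \cite{W} showed
that it is smooth and irreducible. Yu. Berest and G. Wilson \cite{BW} found a
transitive action on it of the automorphism group of the Weyl algebra, and asked
whether it is a coadjoint orbit. V. Ginzburg \cite{G} gave a positive answer
using the noncommutative symplectic geometry of M. Kontsevich \cite{Ko}. The
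extension to quivers is due to him and, independently, to R. Bocklandt and
L. Le Bruyn \cite{BL}.

Let $Q$ be any finite quiver, $\neck$ its necklace Lie algebra and $\Pi_\lambda$
its deformed preprojective algebra for an arbitrary complex weight $\lambda$.
Write $\Sigma_\lambda$ for the set of dimension vectors of simple
representations of $\Pi_\lambda$. We call $\alpha\in\Sigma_\lambda$
{\em minimal} if it is not a sum of two or more elements of $\Sigma_\lambda$.
This includes all elements that are minimal for the componentwise order. The
main theorem of \cite{BL} reads as follows.

\begin{theorem}\label{main}
If $\alpha$ is minimal in $\Sigma_\lambda$, then the traces of necklaces embed the
quotient variety $\iss_\alpha\Pi_\lambda$ in $\neck^*$ as a coadjoint orbit.
\end{theorem}

That the coadjoint action is infinitesimally transitive is a local and fairly easy
matter. The hard part is to show that there is only one orbit. This is the content
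of \cite[Theorem 5.5]{BL}, which we also prove.

\begin{theorem}\label{irr}
For $\alpha\neq0$, the representation variety $\rep_\alpha\Pi_\lambda$ is irreducible
and carries a free action of $PGL(\alpha)$ exactly when $\alpha$ is minimal in
$\Sigma_\lambda$.
\end{theorem}

In \cite{BL} irreducibility is quoted from W. Crawley-Boevey \cite{CB}, who describes
$\Sigma_\lambda$ by inequalities on decompositions into roots and treats all
$\alpha\in\Sigma_\lambda$. His work rests in turn on V. Kac's theorem on
indecomposable representations and their number of parameters \cite{Ka,KR}.
For Nakajima varieties with generic stability, connectedness is also contained in
the Kirwan surjectivity theorem of K. McGerty and T. Nevins \cite{MN}.

We need none of these results. Our induction hypothesis is simply that the action
is free. Freeness is visibly preserved by reflections, so we may assume that
$\alpha$ lies in the fundamental set. There it forces $\alpha$ to be indivisible.
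It also forces each representation of $\Pi_\lambda$ of dimension $\alpha$ to remain
indecomposable on $Q$. Hence only nilpotent endomorphisms have to be counted, and
the identity \eqref{squares} does this with no exceptional cases.

The tools are known; our contribution is this shorter route through them.
Reflections come from W. Crawley-Boevey and M. Holland \cite{CH}, and we use them in
the geometric form of \cite[\S2]{CB}. Lemma~\ref{lift}(1) is a case of
\cite[Theorem 3.3]{CB}. The closest earlier arguments are in \cite{CB}, which
combines lifting, reflections and dimension counts, and whose appendix recovers
much of Kac's theorem from deformed preprojective algebras. For generic $\lambda$,
Lemma~\ref{lift}(2) appears in \cite[\S2.2]{CV}. Lemma~\ref{estimate} is a form of
Kac's estimate on the fundamental set, see \cite{Ka} and the account by H. Kraft
and Ch. Riedtmann \cite{KR}. The final passage from trace functions to the orbit is
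Ginzburg's \cite{G}. All of these steps are proved below.

Section 2 fixes notation, Sections 3 to 5 prove Theorem~\ref{irr}, and Section 6
deduces Theorem~\ref{main}. Apart from textbook algebra and dimension theory, we
quote only three general facts on quotients and finite maps, stated in Section 6.

\section{Necklaces and traces.}

Let $Q$ have vertices $1,\dots,k$ and arrow set $Q_a$; loops and multiple arrows are
allowed. An arrow $b$ runs from $s(b)$ to $t(b)$. The {\em double} $\bar Q$ has an
additional reversed arrow $a^*$ for each $a\in Q_a$. Put $a^{**}=a$,
$\varepsilon(a)=1$ and $\varepsilon(a^*)=-1$. With $e_i$ the trivial paths and
$\lambda\in\C^k$, the {\em deformed preprojective algebra} is
\[
\Pi_\lambda=\C\bar Q\Big/\Big(\sum_{a\in Q_a}[a,a^*]-\sum_i\lambda_ie_i\Big).
\]

Fix $0\neq\alpha\in\N^k$. We regard all matrices as operators on
$\C^\alpha=\bigoplus_i\C^{\alpha_i}$, and call multiples of its identity {\em scalars}.
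Let $M_\alpha=\bigoplus_iM_{\alpha_i}(\C)$, with unit group $GL(\alpha)$ and
$PGL(\alpha)=GL(\alpha)/\C^*$. We view $\lambda$ as a central element of $M_\alpha$.
The vector space $\rep_\alpha\bar Q$ has the symplectic form and the moment map
\[
\omega(u,v)=\sum_{a\in Q_a}\tr(u_av_{a^*}-u_{a^*}v_a),\qquad
\mu(V)=\sum_{a\in Q_a}[V_a,V_{a^*}]\in M_\alpha .
\]
Cyclicity of the trace gives, for $\xi\in M_\alpha$,
\begin{equation}\label{moment}
\tr\big(\xi\,d\mu_V(v)\big)=\omega([\xi,V],v).
\end{equation}
Throughout we write
\[
Z=\rep_\alpha\Pi_\lambda=\mu^{-1}(\lambda),\qquad R=\rep_\alpha Q,\qquad
r=\dim R,\qquad g=\dim M_\alpha .
\]
The variety $\iss_\alpha\Pi_\lambda$ has coordinate ring $\C[Z]^{GL(\alpha)}$.
Taking traces, we see that $Z\neq\emptyset$ implies $\lambda\cdot\alpha=0$.

A {\em necklace} is an oriented cycle in $\bar Q$, possibly trivial, up to rotation.
For $w=b_l\cdots b_1$ and an arrow $b$, put
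$\partial_bw=\sum_{b_j=b}b_{j-1}\cdots b_1b_l\cdots b_{j+1}$. The {\em necklace Lie
algebra} $\neck$ has the necklaces as a basis, and its bracket is
\[
[w,w']=\sum_{a\in Q_a}
\big(\partial_aw\,\partial_{a^*}w'-\partial_{a^*}w\,\partial_aw'\big),
\]
read up to rotation. Let $V(p)$ be the operator by which $p\in\C\bar Q$ acts in $V$.
To $w\in\neck$ we attach the invariant function $f_w(V)=\tr V(w)$ and the vector
field $H_w$ with components
\[
H_w(V)_a=-V(\partial_{a^*}w),\qquad H_w(V)_{a^*}=V(\partial_aw).
\]
The product rule gives $df_w(v)=\sum_b\tr(v_bV(\partial_bw))$. Substituting in the
definition of $\omega$, we obtain
\begin{equation}\label{ham}
df_w(v)=\omega(v,H_w),\qquad df_{w'}(H_w)=\omega(H_w,H_{w'})=f_{[w,w']}.
\end{equation}

As in \cite{BL,G}, orbits in the linear dual $\neck^*$ are defined through the
Lie algebra.

\begin{definition}\label{orbit}
Let $X$ be a smooth irreducible affine variety. A map $\Phi:X\to\neck^*$ embeds $X$ as
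a {\em coadjoint orbit} if
\begin{enumerate}
\item $\Phi$ is a closed embedding, that is, the functions $x\mapsto\Phi(x)(w)$
are regular and generate $\C[X]$;
\item at each point $\phi=\Phi(x)$ we have
$d\Phi(T_xX)=\{\phi([w,-])\mid w\in\neck\}$.
\end{enumerate}
\end{definition}

\section{Minimal dimension vectors.}

\begin{lemma}\label{free}
The vector $\alpha$ is minimal in $\Sigma_\lambda$ if and only if $Z$ is non-empty
and satisfies the following equivalent conditions.
\begin{enumerate}
\item Every point of $Z$ is simple.
\item $PGL(\alpha)$ acts freely on $Z$.
\item Every point of $Z$ is indecomposable.
\end{enumerate}
In that case $Z$ is smooth of pure dimension $2r-g+1$, and $T_VZ$ is the
$\omega$-orthogonal space $[M_\alpha,V]^\perp$.
\end{lemma}

\begin{proof}
Schur's lemma gives $(1)\Rightarrow(2)$. A decomposable representation has non-scalar
automorphisms, so $(2)\Rightarrow(3)$. The direct sum of the composition factors of a
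point of $Z$ is again in $Z$, so $(3)\Rightarrow(1)$. Likewise $Z$ has a non-simple
point exactly when $\alpha$ is a sum of at least two elements of $\Sigma_\lambda$.

By \eqref{moment}, the image of $d\mu_V$ is the annihilator of $\End(V)$ for the trace
form on $M_\alpha$. Under (1) we have $\End(V)=\C$, so $\mu$, as a map to the
hyperplane of trace zero, is a submersion along $Z$. The kernel of $d\mu_V$ is also
read off from \eqref{moment}.
\end{proof}

Write a representation of $\bar Q$ as $(x,y)$, with $x_a=V_a$ and $y_a=V_{a^*}$. Let
$\pi:Z\to R$ be the projection $(x,y)\mapsto x$. By Fitting's lemma, an indecomposable
$x\in R$ has $\End(x)=\C\oplus J(x)$, where $J(x)$ is the ideal formed by its nilpotent
endomorphisms.

\begin{lemma}\label{lift}
Assume that $\lambda\cdot\alpha=0$.
\begin{enumerate}
\item If $x\in R$ is indecomposable, then $\pi^{-1}(x)$ is a non-empty affine space of
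dimension $r-g+1+\dim J(x)$.
\item If $\alpha$ is minimal in $\Sigma_\lambda$, then every $x\in\pi(Z)$ is
indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\tr(\xi\mu(x,y))=\sum_a\tr([\xi,x_a]y_a)$, the image of the linear map
$y\mapsto\mu(x,y)$ is the annihilator of $\End(x)$. It has dimension $g-1-\dim J(x)$.
It contains $\lambda$, because $\tr(\lambda\xi)=\sum_i\lambda_i\tr\xi_i$ vanishes both
for $\xi=1$ and for nilpotent $\xi$.

(2) Let $(x,y)\in Z$, and suppose that $x$ commutes with an idempotent $\eta\neq0,1$ of
$M_\alpha$. Put $y'=\eta y\eta+(1-\eta)y(1-\eta)$. Then
\[
\mu(x,y')=\eta\lambda\eta+(1-\eta)\lambda(1-\eta)=\lambda .
\]
So $(x,y')$ is a point of $Z$ which commutes with $\eta$, contrary to
Lemma~\ref{free}.
\end{proof}

\section{A sum of squares.}

For a vertex $i$ put $\nu_i=\sum_{t(b)=i}\alpha_{s(b)}$, where $b$ runs over the arrows
of $\bar Q$. The {\em fundamental set} $F_Q$ consists of the non-zero $\alpha$ with
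connected support and $\nu_i\geq2\alpha_i$ for all $i$. We call $\alpha$
{\em indivisible} if $\gcd(\alpha_1,\dots,\alpha_k)=1$.

\begin{lemma}\label{estimate}
Let $\alpha\in F_Q$ be indivisible, and let $\Oscr\subset M_\alpha$ be a
$GL(\alpha)$-conjugacy class of non-scalar elements. Then
\[
C_\Oscr=\{(\xi,x)\in\Oscr\times R\mid[\xi,x]=0\}
\]
has dimension less than $r$.
\end{lemma}

\begin{proof}
Discard the vertices outside the support and fix $\xi\in\Oscr$. For $c\in\C$ and
$h\geq1$, define $u_i(c,h)$ so that $\alpha_iu_i(c,h)$ is the number of Jordan blocks of
$\xi_i$ with eigenvalue $c$ and size at least $h$. The entries of the vector $u_i$ are
non-negative and add up to $1$, so its Euclidean norm satisfies $|u_i|\leq1$.

The intertwiners between Jordan blocks of sizes $p$ and $q$ form a space of dimension
$\min(p,q)$ if the eigenvalues agree, and vanish otherwise. Hence the intertwiners
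between $\xi_i$ and $\xi_j$ form a space of dimension
$\alpha_i\alpha_j\langle u_i,u_j\rangle$. This computes both the centralizer of $\xi$
and the fibre of $C_\Oscr\to\Oscr$, and we find
\[
r-\dim C_\Oscr=\sum_{a:i\to j}\alpha_i\alpha_j\big(1-\langle u_i,u_j\rangle\big)
-\sum_i\alpha_i^2\big(1-|u_i|^2\big),
\]
where $a$ runs over $Q_a$. Since
$2(1-\langle u,v\rangle)=(1-|u|^2)+(1-|v|^2)+|u-v|^2$, this becomes
\begin{equation}\label{squares}
2(r-\dim C_\Oscr)=\sum_i\alpha_i(\nu_i-2\alpha_i)\big(1-|u_i|^2\big)
+\sum_{a:i\to j}\alpha_i\alpha_j\,|u_i-u_j|^2 .
\end{equation}
Every term is non-negative. If all of them vanish, then by connectedness the $u_i$ are
equal to one vector $u$. Each $u(c,h)\alpha$ is then integral, so the entries of $u$
are integers by indivisibility. Thus $u$ has a single non-zero entry. This means that
all Jordan blocks have size one and the same eigenvalue, so $\xi$ is a scalar, which
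was excluded.
\end{proof}

\begin{proposition}\label{fund}
If $\alpha\in F_Q$ is minimal in $\Sigma_\lambda$, then $Z$ is irreducible.
\end{proposition}

\begin{proof}
We first apply Lemma~\ref{estimate} to idempotents. Write $\alpha=d\beta$ with $\beta$
indivisible, so that $\beta\in F_Q$ and $\lambda\cdot\beta=0$. The idempotents
$\neq0,1$ of $M_\beta$ form finitely many conjugacy classes. By the lemma, some
$x\in\rep_\beta Q$ commutes with none of them, that is, $x$ is indecomposable. By
Lemma~\ref{lift}(1) it extends to a representation $W$ of $\Pi_\lambda$. As
$W^{\oplus d}$ is a point of $Z$, Lemma~\ref{free} gives $d=1$.

So $\alpha$ is indivisible, and we can apply Lemma~\ref{estimate} to nilpotent
elements of $M_\alpha$. By Lemma~\ref{lift}, $\pi(Z)$ is the set of indecomposables
in $R$. Divide it into the constructible sets $R_m$ on which $\dim J(x)=m$.
Let $m\geq1$ and $R_m\neq\emptyset$. The pairs $(\xi,x)$ with $x\in R_m$ and
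$0\neq\xi\in J(x)$ form a constructible set of dimension $\dim R_m+m$. It is covered
by the $C_\Oscr$ for the finitely many non-zero nilpotent classes $\Oscr$. Hence
$\dim R_m+m<r$, and
\[
\dim\pi^{-1}(R_m)=\dim R_m+m+r-g+1<2r-g+1 .
\]
As $Z$ has pure dimension $2r-g+1$, the set $\pi^{-1}(R_0)$ is dense in $Z$. Now
$R_0=\{x\mid\End(x)=\C\}$ is open in the vector space $R$. Over it, $\mu(x,y)=\lambda$
is a solvable linear system in $y$ of constant rank. So $\pi^{-1}(R_0)$ is a bundle of
affine spaces over $R_0$, and is irreducible.
\end{proof}

\section{An irreducibility result.}

Outside the fundamental set we lower the dimension vector, by replacing a projection
with the complementary one.

\begin{lemma}\label{reflect}
Let $\alpha$ be minimal in $\Sigma_\lambda$ and supported on at least two vertices.
Suppose that $\nu_i<2\alpha_i$ for some $i$. Then there are a weight $\lambda'$ and a
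minimal $\alpha'\in\Sigma_{\lambda'}$ with $\sum_j\alpha'_j<\sum_j\alpha_j$, such that
$Z$ is connected if and only if $Z'=\rep_{\alpha'}\Pi_{\lambda'}$ is.
\end{lemma}

\begin{proof}
There is no loop at $i$, since a loop contributes $2\alpha_i$ to $\nu_i$. Put
$U=\bigoplus_{t(b)=i}\C^{\alpha_{s(b)}}$, a space of dimension $\nu_i$. A representation
$V$ of $\bar Q$ is a triple $(V^\circ,A,B)$, where $V^\circ$ collects the arrows away
from $i$, and
\[
A=(V_{b^*})_b:\C^{\alpha_i}\to U,\qquad B=(\varepsilon(b)V_b)_b:U\to\C^{\alpha_i}.
\]
In terms of the diagonal blocks of $AB$, the equations of $Z$ are
\[
BA=\lambda_i,\qquad \mu(V^\circ)_j-\sum_{b:j\to i}(AB)_{bb}=\lambda_j\quad(j\neq i).
\]
Take $V\in Z$. Then $\ker A$ is a proper subrepresentation, and
$\im B\oplus\bigoplus_{j\neq i}\C^{\alpha_j}$ is a non-zero one. Since $V$ is simple,
$A$ is injective and $B$ is surjective. In particular $\alpha_i\leq\nu_i$. Moreover
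$\lambda_i\neq0$, for $BA=0$ would give $\nu_i\geq2\alpha_i$.

Let $Y$ be the variety of pairs $(V^\circ,P)$, with $P\in\End_\C(U)$, such that
\[
P^2=\lambda_iP,\qquad\rk P=\alpha_i,\qquad
\mu(V^\circ)_j-\sum_{b:j\to i}P_{bb}=\lambda_j\quad(j\neq i).
\]
Setting $P=AB$ maps $Z$ to $Y$. Because $\lambda_i\neq0$, a point over $(V^\circ,P)$ is
given by an arbitrary isomorphism $A:\C^{\alpha_i}\to\im P$, with $B=A^{-1}P$. So $Z$ is
the frame bundle of the vector bundle $\im P$ on $Y$, a principal
$GL_{\alpha_i}$-bundle. This has two consequences. First, $Z$ is connected if and only
if $Y$ is. Second, the stabilizer of a point of $Z$ in $GL(\alpha)$ projects
isomorphically onto the stabilizer of its image in $K=\prod_{j\neq i}GL_{\alpha_j}$.
So $PGL(\alpha)$ acts freely on $Z$ if and only if $K/\C^*$ acts freely on $Y$.

Let $m_j$ be the number of arrows $j\to i$ in $\bar Q$, and put
\[
\alpha'_i=\nu_i-\alpha_i<\alpha_i,\quad\lambda'_i=-\lambda_i,\qquad
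\alpha'_j=\alpha_j,\quad\lambda'_j=\lambda_j+m_j\lambda_i\quad(j\neq i).
\]
As $\lambda_i'\neq0$, the preceding paragraph also describes $Z'$ as a frame bundle over
a variety $Y'$. The substitution $P\mapsto P-\lambda_i$ is a $K$-equivariant isomorphism
$Y\to Y'$. Hence $Z'$ is non-empty, the action on it is free, and it is connected if and
only if $Z$ is. By Lemma~\ref{free}, $\alpha'$ is minimal in $\Sigma_{\lambda'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irr}]
By Lemma~\ref{free}, it remains to show that the smooth variety $Z$ is connected when
$\alpha$ is minimal. We use induction on $\sum_j\alpha_j$, for all $\lambda$ at once.
If $\alpha\in F_Q$, apply Proposition~\ref{fund}. If not, then $\nu_i<2\alpha_i$ for
some $i$, because a simple representation has connected support. When the support is
$\{i\}$, there is no loop at $i$ and $Z$ is a point. Otherwise Lemma~\ref{reflect}
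reduces us to a smaller dimension vector.
\end{proof}

\begin{example}
The ``only if'' part of Theorem~\ref{irr} requires minimality with respect to sums. Take
the quiver $1\to2\to3$ with $\lambda=(-1,0,1)$ and $\alpha=(1,1,1)$. The relations say
that $V_aV_{a^*}=1$ for both arrows $a$, so all points of $Z$ are simple. Yet
$\Sigma_\lambda$ also contains the componentwise smaller vector $(0,1,0)$.
\end{example}

\section{Coadjoint orbits.}

We use the following general facts, in which $G$ is a complex reductive group.
\begin{itemize}
\item[(a)] The invariants of an affine $G$-variety are finitely generated, and restrict
onto the invariants of any closed $G$-subvariety. For a variety of representations, the
points of the quotient are the isomorphism classes of semisimple representations
\cite{A}.
\item[(b)] If $G$ acts freely on a smooth affine variety, then the quotient is smooth
and the quotient map is a principal $G$-bundle in the \'etale topology \cite{L}.
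\item[(c)] A finite morphism of complex varieties which is injective on points and on
tangent spaces is a closed embedding \cite[Theorem 14.9]{H}.
\end{itemize}

Let $\alpha$ be minimal in $\Sigma_\lambda$ and put $X=\iss_\alpha\Pi_\lambda$. By
Theorem~\ref{irr}, Lemma~\ref{free} and (b), $X$ is smooth and irreducible, and
\[
T_{[V]}X=[M_\alpha,V]^\perp/[M_\alpha,V].
\]
So $\omega$ induces a non-degenerate form on this space. Define $\Phi:X\to\neck^*$ by
$\Phi([V])(w)=f_w(V)$. The next lemma follows at once from the theorem of L. Le Bruyn
and C. Procesi \cite{LP} on invariants of quivers. As all our representations are
simple, it also has a direct proof.

\begin{lemma}\label{embed}
The map $\Phi$ is a closed embedding.
\end{lemma}

\begin{proof}
A semisimple representation is determined by its character. So the $f_w$ separate the
points of $\iss_\alpha\bar Q$, which contains $X$ as a closed subvariety. In particular,
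the homogeneous functions $f_w$ of positive degree have the vertex of the cone
$\iss_\alpha\bar Q$ as their only common zero. By the graded Nakayama lemma,
$\C[\iss_\alpha\bar Q]$, and hence $\C[X]$, is a finite module over the algebra
generated by the $f_w$.

Next let $V\in Z$ and let $v$ be a vector with $df_w(v)=0$ for all $w$. For
$p\in\C\bar Q$ let $D(p)$ be the derivative of $V(p)$ in the direction $v$. Then
\[
D(pq)=D(p)V(q)+V(p)D(q),\qquad\tr D(p)=0 .
\]
By Burnside's theorem every operator on $\C^\alpha$ is of the form $V(q)$. If $V(p)=0$,
then $\tr(D(p)V(q))=\tr D(pq)=0$ for all $q$, so $D(p)=0$. Thus $D$ descends to a
derivation of the matrix algebra $\End_\C(\C^\alpha)$, and $D(p)=[\xi,V(p)]$ for some
$\xi$. From $D(e_i)=0$ we get $\xi\in M_\alpha$. So $v=[\xi,V]$ is zero in $T_{[V]}X$.

The $f_w$ therefore give a finite map and separate points and tangent vectors of $X$.
By noetherianity finitely many of them do so, and (c) applies.
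\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only condition (2) of Definition~\ref{orbit} is left. Let $V\in Z$ and
$\phi=\Phi([V])$. Since $f_w$ is invariant, \eqref{ham} shows that $H_w(V)$ lies in
$[M_\alpha,V]^\perp$. Its class in $T_{[V]}X$ corresponds to $df_w$ under the
non-degenerate form $\omega$. The $df_w$ span the cotangent space by Lemma~\ref{embed},
so the $H_w(V)$ span the tangent space. By \eqref{ham} again,
\[
d\Phi(H_w(V))=\phi([w,-]),
\]
which proves the claim.
\end{proof}

The formula $\omega(H_w,H_{w'})=\phi([w,w'])$ shows in addition that the reduced
symplectic form on $X$ is the Kirillov--Kostant form of the orbit.

\begin{example}
Let $Q$ consist of an arrow $1\to2$ and a loop at $2$, and take $\alpha=(1,n)$ and
$\lambda=(-n,1)$ with $n\geq1$. Then $\iss_\alpha\Pi_\lambda=Calo_n$. A matrix with a
cyclic vector is an indecomposable representation of $Q$, so $Z\neq\emptyset$ by
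Lemma~\ref{lift}(1). No smaller non-zero dimension vector is orthogonal to $\lambda$, so
$\alpha$ is minimal and $Calo_n$ is a coadjoint orbit. For $n\geq2$ we have
$\alpha\in F_Q$, and no reflection is needed.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} M. Artin, {\it On Azumaya algebras and finite dimensional representations
of rings}, J. Algebra 11 (1969) 532--563.

\bibitem{BW} Yu. Berest and G. Wilson, {\it Automorphisms and ideals of the Weyl
algebra}, Math. Ann. 318 (2000) 127--147.

\bibitem{BL} R. Bocklandt and L. Le Bruyn, {\it Necklace Lie algebras and
noncommutative symplectic geometry}, Math. Z. 240 (2002) 141--167,
arXiv:math/0010030.

\bibitem{CB} W. Crawley-Boevey, {\it Geometry of the moment map for representations of
quivers}, Compositio Math. 126 (2001) 257--293.

\bibitem{CH} W. Crawley-Boevey and M. P. Holland, {\it Noncommutative deformations of
Kleinian singularities}, Duke Math. J. 92 (1998) 605--635.

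\bibitem{CV} W. Crawley-Boevey and M. Van den Bergh, {\it Absolutely indecomposable
representations and Kac--Moody Lie algebras}, with an appendix by H. Nakajima, Invent.
Math. 155 (2004) 537--559, arXiv:math/0106009.

\bibitem{G} V. Ginzburg, {\it Non-commutative symplectic geometry, quiver varieties,
and operads}, Math. Res. Lett. 8 (2001) 377--400, arXiv:math/0005165.

\bibitem{H} J. Harris, {\it Algebraic geometry: a first course}, Graduate Texts in
Math. 133, Springer (1992).

\bibitem{Ka} V. Kac, {\it Infinite root systems, representations of graphs and
invariant theory}, Invent. Math. 56 (1980) 57--92.

\bibitem{Ko} M. Kontsevich, {\it Formal (non)commutative symplectic geometry}, The
Gelfand Mathematical Seminars 1990--1992, Birkh\"auser (1993) 173--187.

\bibitem{KR} H. Kraft and Ch. Riedtmann, {\it Geometry of representations of quivers},
in Representations of algebras, London Math. Soc. Lecture Notes 116 (1986) 109--145.

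\bibitem{LP} L. Le Bruyn and C. Procesi, {\it Semisimple representations of quivers},
Trans. Amer. Math. Soc. 317 (1990) 585--598.

\bibitem{L} D. Luna, {\it Slices \'etales}, Bull. Soc. Math. France, M\'em. 33 (1973)
81--105.

\bibitem{MN} K. McGerty and T. Nevins, {\it Kirwan surjectivity for quiver varieties},
Invent. Math. 212 (2018) 161--187, arXiv:1610.08121.

\bibitem{W} G. Wilson, {\it Collisions of Calogero--Moser particles and an adelic
Grassmannian}, Invent. Math. 133 (1998) 1--41.

\end{thebibliography}

\end{document}
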